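\documentclass{amsart}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\large \bf The central configurations of \(N\) masses with vanishing sum.}\\
\(\)
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
We prove that, for every \(N\), generic real masses with vanishing sum have finitely many
planar central configurations up to similarities. This holds both for vanishing and for
non-vanishing multiplier. We also prove that, for these masses, the multiplier vanishes if, and only if,
the vector of inertia does not. The recent theorem of K. Liu and Y. Liu on the
generic form of Smale's sixth problem assumes that the total mass is not zero,
and its proof breaks down otherwise. Our proof requires no computer.
One of its propositions also gives generic finiteness for the masses
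\(x\), \(-x\), \(m_3\), ..., \(m_N\).\\

\section{Introduction.}

Let \(N\ge 3\) bodies occupy distinct points \(\vec{r}_1\), ..., \(\vec{r}_N\) of the Euclidean plane.
Their masses \(m_1\), ..., \(m_N\) are non-zero real numbers of either sign.
The Newtonian acceleration of body \(i\) is:
\[\vec{\gamma}_i=\sum_{j\ne i}m_j\frac{\vec{r}_j-\vec{r}_i}{||\vec{r}_j-\vec{r}_i||^3}\cdot\]
The configuration is called {\sl central} with {\sl multiplier} \(\xi\) when the vector
\(\vec{g}=\vec{\gamma}_i-\xi\vec{r}_i\) does not depend on \(i\). It is called an
{\sl equilibrium} when all the \(\vec{\gamma}_i\) vanish.
We count central configurations up to direct similarities.\\

Smale's sixth problem ([11]) asks whether their number is finite for all positive masses.
The answer is affirmative for four bodies ([6]), and for five bodies outside a set of masses of codimension two ([1]).
Preprints of 2026 remove this exception ([3], [8], [12]) and treat six bodies ([13]).
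Once a negative mass is allowed, five bodies can have a continuum of central configurations ([10]).
So, for masses of arbitrary signs and arbitrary \(N\), one has to exclude some masses.
The best result for arbitrary \(N\) is due to K. Liu and Y. Liu ([9]). They prove finiteness for generic masses,
and also for generic masses in any hyperplane through the origin which contains a positive mass vector.
They assume throughout that the total mass \(M=m_1+...+m_N\) is not zero.\\

The systems with \(M=0\) behave differently. They have no center of mass. Instead, the
{\sl vector of inertia}
\[\vec{\lambda}=m_1\vec{r}_1+...+m_N\vec{r}_N\]
is independent of the origin. As \(\sum m_i\vec{\gamma}_i=\vec{0}\), their central configurations satisfy
\(\xi\vec{\lambda}=\vec{0}\), and they are of two kinds. Those with \(\xi\ne 0\) have
\(\vec{\lambda}=\vec{0}\). Those with \(\xi=0\) accelerate as a rigid body, without rotating.
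Celli ([2]) used this structure to list the non-collinear central configurations of the four masses
\(x\), \(-x\), \(y\), \(-y\). The finiteness problem for four masses of arbitrary signs is studied in [14].
We know of no published finiteness result for \(M=0\) and arbitrary \(N\).\\

We say that a property holds for {\sl generic masses} in a hyperplane \(H\) of the mass space if it holds at
every point of \(H\) outside the zeros of a polynomial which does not vanish identically on \(H\).
In this article, we prove that for every \(N\), generic masses with \(M=0\) have finitely many planar central configurations
(theorems \ref{zero} and \ref{nonzero}). We obtain the same conclusion on the hyperplane
\(m_1+m_2=0\) (theorem \ref{dipole}). These are generic statements, and they do not settle Smale's problem itself.\\

The use of complex solutions which tend to a collision comes from [6] and [1], and the use of a valuation on the masses
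from [7]. Section 3 and proposition \ref{quadratic} are a version of the ``depth graph'' argument
of [9], and we give complete proofs of them. That argument needs two dominant masses whose sum is also dominant.
This cannot be arranged on either of our hyperplanes: the two leading terms of the moment of inertia may cancel.
We get around this obstacle in two steps. First we number the bodies only after the singular solution
has been chosen, and we rearrange the moment of inertia along a tree adapted to it. This shows that
the bodies form a single cluster far from the origin, so that they feel an almost uniform field.
Then we show that \(\vec{\lambda}\) cannot vanish in such a field (proposition \ref{uniform}).

\section{A continuum gives a collision over a field of Laurent series.}

A {\sl configuration over a field} consists of elements \(z_i\), \(w_i\) and \(r_{ij}=r_{ji}\ne 0\) such that
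\(r_{ij}^2=z_{ij}w_{ij}\) for \(i\ne j\). Here \(z_{ij}=z_i-z_j\) and \(w_{ij}=w_i-w_j\). We set:
\[a_i=\sum_{j\ne i}m_j\frac{z_{ij}}{r_{ij}^3},\qquad
b_i=\sum_{j\ne i}m_j\frac{w_{ij}}{r_{ij}^3},\qquad
u_{ij}=\frac{m_im_j}{r_{ij}}\cdot\]
We consider three systems of equations, in which \(i\) runs from \(1\) to \(N\):
\[\begin{array}{lll}
(E_0) & a_i=b_i=0; & \\
(E_1) & a_i=b_i=1, & z_1=w_1=0;\\
(E_2) & a_i=z_i,\ b_i=w_i, & z_{12}=w_{12}.
\end{array}\]

For a configuration in the Euclidean plane, take for \(z_i\) the complex number which represents \(\vec{r}_i\), and set
\(w_i=\bar{z}_i\), \(r_{ij}=|z_{ij}|\). Then \(a_i\) represents \(-\vec{\gamma}_i\), and \(b_i=\bar{a}_i\).
An equilibrium solves \((E_0)\). Any other central configuration with \(\xi=0\) solves \((E_1)\) after a direct similarity.
If \(\xi\ne 0\), a direct similarity gives \(\vec{g}=\vec{0}\), \(\xi=\pm 1\) and \(z_{12}\in\mathbb{R}\).
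For \(\xi=-1\) we have a solution of \((E_2)\). For \(\xi=1\) we get one by changing the signs of all the \(r_{ij}\).\\

So it is enough to count complex solutions. In the unknowns \(z_i\), \(w_i\), \(1/r_{ij}\), each system consists of
\(N(N+3)/2\) equations of degree at most \(4\), together with some linear equations. By B\'ezout's theorem ([5]),
a finite set of solutions has at most \(2^{N(N+3)}\) elements.\\

Let \(H\) be the hyperplane \(M=0\) or the hyperplane \(m_1+m_2=0\). We take \(m_2\), ..., \(m_N\) as coordinates on \(H\)
and regard them as indeterminates. Let \(k\) be an algebraic closure of \(\mathbb{Q}(m_2,...,m_N)\), and let \(K=k((t))\).
We denote by \(\ord x\) the order in \(t\) of \(x\in K\), with \(\ord 0=+\infty\). The masses have order \(0\).
The symbol \(o(1)\) stands for any element of positive order.

\begin{prop}
\label{reduction}
(i) A system of polynomial equations with coefficients in \(\mathbb{Q}[m_2,...,m_N]\) which has no solution over \(K\)
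has no complex solution for generic masses in \(H\).\\
(ii) Let \((E)\) be \((E_1)\) or \((E_2)\). Assume that no solution of \((E)\) over \(K\) satisfies both
\(\ord r_{12}\ge 0\) and \(\ord r_{ij}>0\) for some \(i\), \(j\).
Then \((E)\) has finitely many complex solutions for generic masses in \(H\).
\end{prop}

{\bf Proof.} (i) There is no solution over \(k\). By the Nullstellensatz, the ideal generated by the equations
contains a non-zero polynomial in the masses.\\

(ii) Suppose that \((E)\) has infinitely many solutions over \(k\). Then the set of solutions contains an irreducible curve.
We claim that some \(r_{ij}\) is not constant on this curve. Suppose that they are all constant. For \(l\ge 3\), the ratios
\(x=z_{1l}/z_{12}\) and \(y=w_{1l}/w_{12}\) satisfy:
\[xy=\frac{r_{1l}^2}{r_{12}^2},\qquad (1-x)(1-y)=\frac{r_{2l}^2}{r_{12}^2},\]
so they are constant. Hence all the \(z_{ij}\) and \(a_i\) are constant multiples of \(z_{12}\), and all the \(w_{ij}\) and
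\(b_i\) are constant multiples of \(w_{12}\). For \((E_1)\), the equations \(a_1=b_1=1\) show that \(z_{12}\) and \(w_{12}\) are constant,
so the whole solution is. For \((E_2)\), we reach the same conclusion from \(z_{12}^2=w_{12}^2=r_{12}^2\),
\(z_i=a_i\) and \(w_i=b_i\). This is absurd, and the claim is proved.\\

On the smooth projective model of the curve, choose a zero of \(r_{12}\) if \(r_{12}\) is not constant, and a zero
of some non-constant \(r_{ij}\) otherwise. Expanding in a local parameter \(t\) at this point, we get a solution over \(K\) of the excluded kind.
So there are finitely many solutions over \(k\).
By the Nullstellensatz, for each unknown, the ideal of the equations contains a non-zero polynomial in this unknown and the masses alone.
It remains to exclude the masses at which one of the leading coefficients vanishes. QED

\section{The dominant pairs form a forest.}

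Let \(G\) be the rational vector space with basis \(e_2\), ..., \(e_{N+1}\). An element of \(G\) is positive when its last non-zero
coordinate is positive. We set:
\[\Lambda=\mathbb{Z}e_2+...+\mathbb{Z}e_N\cdot\]
There is a valuation \(v\) on \(\mathbb{Q}(m_2,...,m_N)\), trivial on \(\mathbb{Q}\), with \(v(m_i)=e_i\) for \(i\ge 2\).
It extends to \(k\), with values in \(\mathbb{Q}\Lambda\) ([4], chapter 3). We extend it to \(K\) by giving the valuation \(se_{N+1}+v(c)\)
to a series with leading term \(ct^s\). On both hyperplanes we have \(v(m_1)=e_2\).\\

The last coordinate of \(v(x)\) is \(\ord x\), and we also write \(\ord\tau\) for the last coordinate of \(\tau\in G\).
For \(3\le n\le N\), deleting the coordinates along \(e_2\), ..., \(e_{n-1}\) preserves weak inequalities. It
turns \(v\) into a coarser valuation \(v_n\), with \(v_n(m_i)=0\) for \(i<n\).\\

The valuation \(v\) depends on the numbering of the bodies, but \(\ord\) does not.
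The hyperplane \(M=0\) is symmetric. So, on this hyperplane, {\sl we may first choose a solution over \(K\), then renumber the bodies, and only then define \(v\)}.\\

Consider a configuration over \(K\), a set \(C\) of bodies, and \(\tau\in G\) such that \(v(u_{ij})\ge\tau\) for all the pairs of \(C\).
A pair of \(C\) is {\sl dominant} if \(v(u_{ij})=\tau\). Every pair of \(C\) satisfies:
$$v(z_{ij})+v(w_{ij})\le 2v(m_i)+2v(m_j)-2\tau, \eqno(1)$$
with equality exactly for the dominant ones.\\

We define a bipartite graph \(\mathcal{G}\), possibly with multiple edges.
Its vertices are of two kinds, \(z\)-vertices and \(w\)-vertices, and a vertex is determined by its kind and by its {\sl value}, which belongs to \(G\).
Each dominant pair \(ij\) is an edge, from the \(z\)-vertex with value \(v(z_{ij})\) to the \(w\)-vertex with value \(v(w_{ij})\).
Let \(d\) and \(d'\) be the values of two vertices in one component of \(\mathcal{G}\). Applying \((1)\) along a path, we obtain:
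$$\left\{\begin{array}{ll}
d-d'\in 2\Lambda & \mbox{if the vertices are of the same kind,}\\
d+d'+2\tau\in 2\Lambda & \mbox{otherwise.}
\end{array}\right. \eqno(2)$$
We denote by \(\mathcal{G}_n\) the graph which has the same edges, but whose vertices are defined with \(v_n\) instead of \(v\).

\begin{prop}
\label{forest}
Let \(n\ge 3\). There is no closed walk in \(\mathcal{G}_n\), with distinct edges, such that the largest index
occurring in these edges is \(n\). In particular, \(\mathcal{G}\) is a forest.
\end{prop}

{\bf Proof.} Consider such a walk. Let \(c\) be the truncation of \(-2\tau\). By \((1)\), the values of the ends of an edge of the walk
add up to \(c+2e_n\) if the edge contains \(n\), and to \(c\) otherwise.
Give the height \(d\) to a \(z\)-vertex with value \(d\), and the height \(c-d\) to a \(w\)-vertex with value \(d\).
An edge which does not contain \(n\) is horizontal. An edge which contains \(n\) goes down by \(2e_n\) from its \(z\)-end to its \(w\)-end.\\

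The walk is closed, so it contains two distinct edges \(ni\) and \(nj\) between the same two heights. Thus:
\[v_n(z_{ni})=v_n(z_{nj}),\qquad v_n(w_{ni})=v_n(w_{nj})\cdot\]
The ultrametric inequality gives \(v_n(z_{ij})+v_n(w_{ij})\ge c+2e_n\). But \(i\), \(j<n\), so this sum is at most \(c\) by \((1)\).
This is a contradiction.\\

A cycle of \(\mathcal{G}\) has at least two edges, so its largest index \(n\) is at least \(3\). Its image in \(\mathcal{G}_n\) would be a
walk of the excluded kind. QED\\

We now explain how the equations constrain the graph. Let \(a_i^C\) and \(b_i^C\) be the sums \(a_i\) and \(b_i\) restricted to \(j\in C\).
For any elements \(\zeta_i\) of \(K\), grouping the terms in pairs gives:
$$\sum_{i\in C}m_ib_i^C\zeta_i=\sum_{i<j,\ i,j\in C}u_{ij}\frac{\zeta_i-\zeta_j}{z_{ij}}\cdot \eqno(3)$$
There is a similar identity with \(a_i^C\) and \(w_{ij}\). We set \(z_0=w_0=0\).

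\begin{prop}
\label{field}
For every \(d\in G\), there exist \(\zeta_0=0\), \(\zeta_1\), ..., \(\zeta_N\) in \(K\) with the following properties, for \(0\le i,j\le N\).
If \(z_i=z_j\), then \(\zeta_i=\zeta_j\). Otherwise, up to an element of positive valuation,
\((\zeta_i-\zeta_j)/z_{ij}\) is equal to \(1\) if \(v(z_{ij})=d\), and to \(0\) if \(v(z_{ij})\ne d\).
\end{prop}

{\bf Proof.} The conditions \(v(z-z')\ge d\) and \(v(z-z')>d\) define two equivalence relations on the set \(\{z_0,...,z_N\}\).
Choose a representative in each class, and choose \(0\) in the classes of \(0\). Let \(c_i\) and \(c_i'\) be the representatives of \(z_i\) for the
first and for the second relation. We set \(\zeta_i=c_i'-c_i\), so that \(v(\zeta_i)\ge d\).\\

If \(v(z_{ij})>d\), then \(\zeta_i=\zeta_j\).
If \(v(z_{ij})=d\), then \(\zeta_i-\zeta_j=c_i'-c_j'\) differs from \(z_{ij}\) by an element of valuation greater than \(d\).
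If \(v(z_{ij})<d\), then \(v(\zeta_i-\zeta_j)\ge d>v(z_{ij})\). QED\\

With this choice, the terms of valuation \(\tau\) in the right-hand side of \((3)\) correspond exactly to the edges at the \(z\)-vertex with value \(d\),
and the other terms have larger valuations. We shall use the fact that, in a vanishing sum, the least valuation is attained at least twice.

\section{Planar central configurations with \(M=0\) and \(\xi=0\).}

The following proposition describes the bodies in an almost uniform field. It is also the last step in the proof of theorem \ref{nonzero}.

\begin{prop}
\label{uniform}
Assume \(M=0\). Let \(\alpha\) and \(\beta\) be non-zero elements of \(K\). Consider a configuration over \(K\) such that, for every \(i\):
\[a_i=\alpha(1+o(1)),\qquad b_i=\beta(1+o(1))\cdot\]
Then:\\
(i) \(4\ord u_{ij}\ge\ord(\alpha\beta)\) for every pair \(ij\);\\
(ii) \(m_1z_1+...+m_Nz_N\ne 0\).
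\end{prop}

{\bf Proof.} As \(M=0\), the statement is invariant under translations. So we can assume \(z_1=w_1=0\). For \(i\ge 2\), we set:
\[A_i=\beta m_iz_i,\qquad B_i=\alpha m_iw_i\cdot\]
These elements are not zero. Let \(\tau\) be the least valuation of the \(u_{ij}\), \(A_i\) and \(B_i\). We call
\(A_i\) or \(B_i\) dominant if its valuation is \(\tau\). We form the graph \(\mathcal{G}\) with \(C=\{1,...,N\}\).
For each dominant \(A_i\), we put a mark on the \(z\)-vertex with value \(v(z_i)\).
For each dominant \(B_i\), we put a mark on the \(w\)-vertex with value \(v(w_i)\). We keep only the vertices which carry an edge or a mark.\\

With the \(\zeta_i\) of proposition \ref{field}, we have \(\zeta_1=0\), and \((3)\) becomes:
\[\sum_{i\ge 2}A_i(1+o(1))\frac{\zeta_i}{z_i}=\sum_{i<j}u_{ij}\frac{\zeta_i-\zeta_j}{z_{ij}}\cdot\]
So at each \(z\)-vertex the total number of edges and marks is at least two. The same is true at each \(w\)-vertex.
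By proposition \ref{forest}, each component is a finite tree. Hence it carries at least two marks.\\

If \(A_i\) and \(A_l\) are dominant and \(i\ne l\), then \(v(z_i)-v(z_l)=e_l-e_i\), which is not in \(2\Lambda\). By \((2)\), their marks lie in different components.
The same argument applies to the \(B_i\). Therefore each component carries exactly two marks, which come from some \(A_i\) and some \(B_{i'}\).
For these we have:
\[v(z_i)+v(w_{i'})=2\tau-v(\alpha\beta)-e_i-e_{i'},\]
and \((2)\) gives:
$$4\tau-v(\alpha\beta)-e_i-e_{i'}\in 2\Lambda\cdot \eqno(4)$$
The last coordinate of \((4)\) reads \(4\ord\tau=\ord(\alpha\beta)\). This proves (i).\\

We have also seen that some \(A_i\) is dominant. We are going to show that only one is. Then \(\sum A_i\ne 0\), which proves (ii).
Suppose that \(A_i\) and \(A_l\) are dominant, with \(2\le i<l\). Let \(B_{i'}\) and \(B_{l'}\) be the terms which mark their two components.
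By \((4)\), we have \(e_i+e_l-e_{i'}-e_{l'}\in 2\Lambda\). So \(\{i',l'\}=\{i,l\}\), and \(B_i\) and \(B_l\) are dominant.
In each of the two components, consider the path between the two marks. These paths are not empty and have no common edge.
Let \(n\) be the largest index which occurs in their edges.\\

Let us first assume \(n>l\). Then \(v_n(m_i)=v_n(m_l)=0\), so \(v_n(z_i)=v_n(z_l)\) and \(v_n(w_i)=v_n(w_l)\). In \(\mathcal{G}_n\), the two paths
have the same ends. They form a closed walk, contrary to proposition \ref{forest}.\\

Let us now assume \(n\le l\). For \(2\le p<l\), we have:
\[v(z_p)\ge\tau-v(\beta)-e_p>\tau-v(\beta)-e_l=v(z_l),\]
and in the same way \(v(w_p)>v(w_l)\). Both strict inequalities also hold for \(p=1\).
The first edge of the path which starts from the mark of \(A_l\) has \(z\)-value \(v(z_l)\). So it cannot join two bodies with indices less than \(l\),
and it is a pair \(pl\) with \(p<l\). Using the equality case of \((1)\) for this pair, and then \((1)\) for the pair \(12\), we obtain:
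\[2v(m_p)+2e_l-2\tau=v(z_l)+v(w_l)<v(z_2)+v(w_2)\le 4e_2-2\tau\cdot\]
This is impossible, as \(v(m_p)\ge e_2\) and \(e_l>e_2\). QED

\begin{thm}
\label{zero}
Let \(N\ge 3\). For generic masses with \(M=0\), there are at most \(2^{N(N+3)}\) planar central configurations
with vanishing multiplier (up to similarities). None of them is an equilibrium, and all of them have a non-vanishing vector of inertia.
\end{thm}

{\bf Proof.} Suppose that \((E_0)\) has a solution over \(K\). Let \(\tau\) be the least valuation of the \(u_{ij}\), and let \(C=\{1,...,N\}\).
The left-hand side of \((3)\) vanishes, and so does that of the similar identity in \(w\). By proposition \ref{field}, no vertex of \(\mathcal{G}\) carries exactly one edge.
So \(\mathcal{G}\) contains a cycle, contrary to proposition \ref{forest}. By proposition \ref{reduction} (i), generic masses have no equilibrium.
This argument is valid on both hyperplanes.\\

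Now consider a solution of \((E_1)\) over \(K\), and apply proposition \ref{uniform} with \(\alpha=\beta=1\).
By (i), we have \(\ord r_{ij}\le 0\) for every pair. So proposition \ref{reduction} (ii) gives finiteness, and the bound follows from B\'ezout's theorem.
By (ii), the system made of \((E_1)\) and \(\sum m_iz_i=0\) has no solution over \(K\).
So it has no complex solution for generic masses. QED\\

As \(\xi\vec{\lambda}=\vec{0}\), it follows that for generic masses with \(M=0\), exactly one of \(\xi\) and \(\vec{\lambda}\) vanishes at each planar central configuration.

\section{Planar central configurations with \(M=0\) and \(\xi\ne 0\).}

We shall write the moment of inertia in several ways. Let \(C\) be a non-empty set of bodies. A {\sl decomposition} is an identity between
bilinear forms in the variables \(z_i\) and \(w_i\):
\[\sum_{i\in C}m_iz_iw_i=\sum_s c_sZ_sW_s,\]
where the sum is finite, each \(Z_s\) is a difference \(z_p-z_q\) with \(p\), \(q\in C\cup\{0\}\), each \(W_s\) is a difference of the same type in \(w\),
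and each \(c_s\) is an element of \(k\) whose valuation is one of \(e_2\), ..., \(e_N\). The left-hand side is itself a decomposition, which we call trivial.\\

Given a configuration over \(K\), we set \(T_s=c_sZ_sW_s\). Let \(\tau\) be the least valuation of the \(T_s\) and of the \(u_{ij}\), for \(i\), \(j\in C\).
A term \(T_s\) is dominant if \(v(T_s)=\tau\). Two distinct dominant terms \(T_s\) and \(T_{s'}\) are {\sl twins} if \(v(c_s)=v(c_{s'})\).
The next proposition is valid on both hyperplanes.

\begin{prop}
\label{quadratic}
Assume that \(\ord\tau<0\) and that, for every \(i\in C\):
\[\ord\left(z_i(b_i^C-w_i)\right)>\ord\tau,\qquad \ord\left(w_i(a_i^C-z_i)\right)>\ord\tau\cdot\]
Then there exist twins. If \(T_s\) and \(T_{s'}\) are the only twins, then \(\ord Z_s=\ord Z_{s'}\).
\end{prop}

{\bf Proof.} We enlarge \(\mathcal{G}\). For each dominant \(T_s\), we add an edge from the \(z\)-vertex with value \(v(Z_s)\) to the
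\(w\)-vertex with value \(v(W_s)\). Take the \(\zeta_i\) of proposition \ref{field}. By bilinearity:
\[\sum_{i\in C}m_iw_i\zeta_i=\sum_s c_sZ_s(\zeta)W_s\cdot\]
The terms with \(T_s=0\) do not contribute to this sum, and the others are equal to \(T_sZ_s(\zeta)/Z_s\). As \(v(\zeta_i)\ge v(z_i)\), the hypothesis and \((3)\) give:
\[v\left(\sum_{T_s\ne 0}T_s\frac{Z_s(\zeta)}{Z_s}-\sum_{i<j,\ i,j\in C}u_{ij}\frac{\zeta_i-\zeta_j}{z_{ij}}\right)>\tau\cdot\]
So no \(z\)-vertex carries exactly one edge. The same is true of the \(w\)-vertices. Thus the enlarged graph contains a cycle.
By proposition \ref{forest}, the set \(S\) of the \(s\) such that \(T_s\) is an edge of this cycle is not empty.\\

Let us run along the cycle. We give the sign \(\varepsilon=1\) to the edges crossed from \(z\) to \(w\), and \(\varepsilon=-1\) to the others.
The signs add up to zero. So does the signed sum, over the edges, of the sums of the values of their two ends.
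For a pair, this sum of two values belongs to \(-2\tau+2\Lambda\). For a term \(T_s\), it is \(\tau-v(c_s)\).
Setting \(\sigma=\sum_{s\in S}\varepsilon_s\), we obtain:
\[3\sigma\tau-\sum_{s\in S}\varepsilon_sv(c_s)\in 2\Lambda\cdot\]
As \(\ord\tau\ne 0\), the last coordinate gives \(\sigma=0\). Then each \(e_i\) occurs an even number of times among the \(v(c_s)\), \(s\in S\).
So there exist twins.\\

If \(T_s\) and \(T_{s'}\) are the only twins, then \(S=\{s,s'\}\) and \(\varepsilon_s=-\varepsilon_{s'}\).
So the \(z\)-ends of these two edges are joined by an arc of the cycle, possibly empty, which lies in \(\mathcal{G}\).
By \((2)\), we have \(\ord Z_s=\ord Z_{s'}\). QED

\begin{thm}
\label{nonzero}
Let \(N\ge 3\). For generic masses with \(M=0\), there are at most \(2^{N(N+3)}\) planar central configurations
with non-vanishing multiplier (up to similarities).
\end{thm}

{\bf Proof.} By proposition \ref{reduction}, it is enough to exclude a configuration over \(K\) which satisfies \(a_i=z_i\) and \(b_i=w_i\) for every \(i\),
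and in which some \(r_{ij}\) has positive order. Let us consider such a configuration. Let \(\omega\) be the least order of the \(u_{ij}\) and of the \(z_iw_i\).
We have \(\omega<0\). We are going to renumber the bodies three times, defining \(v\) anew each time.\\

{\sl We have \(\ord(z_iw_i)=\omega\) for every \(i\).}
Otherwise, give the number \(1\) to a body for which this order is greater than \(\omega\). Apply proposition \ref{quadratic} to the trivial decomposition,
with \(C=\{1,...,N\}\). We have \(\ord\tau=\omega\), so \(m_1z_1w_1\) is not dominant.
The other masses have distinct valuations, so there are no twins. This is a contradiction.\\

In particular, the \(z_i\) and the \(w_i\) are not zero. We say that \(i\) and \(j\) are \(z\)-{\sl close} if \(z_j=z_i(1+o(1))\), and \(w\)-{\sl close} if
\(w_j=w_i(1+o(1))\). We say that they are {\sl adjacent} if at least one of these two conditions holds.\\

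{\sl The adjacency graph is connected.}
If \(i\) and \(j\) are not adjacent, then \(\ord z_{ij}\le\ord z_i\) and \(\ord w_{ij}\le\ord w_i\). So \(2\ord r_{ij}\le\omega<0\), and the two elements
\[z_i\frac{w_{ij}}{r_{ij}^3}=\frac{z_i}{z_{ij}r_{ij}},\qquad w_i\frac{z_{ij}}{r_{ij}^3}=\frac{w_i}{w_{ij}r_{ij}}\]
have positive order. Suppose that a component \(C\) of the adjacency graph does not contain all the bodies. Give the number \(1\) to a body outside \(C\).
By what precedes, \(z_i(b_i^C-w_i)\) and \(w_i(a_i^C-z_i)\) have positive order for \(i\in C\). For the trivial decomposition of \(C\), we have \(\ord\tau=\omega\).
So proposition \ref{quadratic} provides twins. But the masses of \(C\) have distinct valuations. This is a contradiction.\\

{\sl Any two bodies are both \(z\)-close and \(w\)-close.}
As the graph is connected, we can number the bodies so that each \(i\ge 2\) is adjacent to a body \(p(i)<i\).
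This defines a tree with root \(1\). For \(i\ge 2\), let \(\mu_i\) be the total mass of \(i\) and of its descendants. The descendants have indices greater than \(i\),
so \(v(\mu_i)=e_i\). As \(M=0\), we have:
$$\sum_{i=1}^N m_iz_iw_i=\sum_{i=2}^N\mu_i\left(z_iw_i-z_{p(i)}w_{p(i)}\right)\cdot \eqno(5)$$
Let \(i\ge 2\) and \(p=p(i)\). We split the term of index \(i\) in \((5)\) as \(T_i+T_i'\), where:
\[\begin{array}{lll}
T_i=\mu_iz_pw_{ip}, & T_i'=\mu_iz_{ip}w_i & \mbox{if \(i\) and \(p\) are \(z\)-close,}\\
T_i=\mu_iz_{ip}w_p, & T_i'=\mu_iz_iw_{ip} & \mbox{otherwise (then they are \(w\)-close).}
\end{array}\]
This is a decomposition, with \(C=\{1,...,N\}\). In both cases we have \(\ord T_i'>\omega\).\\

Suppose that some \(i\) is not both \(z\)-close and \(w\)-close to \(p(i)\).
In the first case, we get \(\ord w_{ip}\le\ord w_p\). In the second case, we get \(\ord z_{ip}\le\ord z_p\). Either way, \(\ord T_i\le\omega\).
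Thus \(\ord\tau\le\omega<0\), and none of the \(T_j'\) is dominant. The coefficients of the \(T_j\) have distinct valuations, so there are no twins.
This contradicts proposition \ref{quadratic}. So each \(i\ge 2\) is both \(z\)-close and \(w\)-close to \(p(i)\), and our assertion follows by transitivity.\\

We can now conclude. For every \(i\), we have:
\[a_i=z_i=z_1(1+o(1)),\qquad b_i=w_i=w_1(1+o(1))\cdot\]
Proposition \ref{uniform}, with \(\alpha=z_1\) and \(\beta=w_1\), gives \(\sum m_iz_i\ne 0\).
On the other hand, \(\sum m_iz_i=\sum m_ia_i\), and this sum vanishes by antisymmetry. This is the required contradiction. QED

\section{A result on systems which contain a dipole.}

\begin{thm}
\label{dipole}
Let \(N\ge 3\). For generic real numbers \(x\), \(m_3\), ..., \(m_N\), the masses \(x\), \(-x\), \(m_3\), ..., \(m_N\)
have at most \(2^{N(N+3)}\) planar central configurations (up to similarities). All of them have a non-vanishing multiplier.
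\end{thm}

{\bf Proof.} We work on the hyperplane \(m_1+m_2=0\), where \(M\ne 0\) for generic masses. If \(\xi=0\), then
\(M\vec{g}=\sum m_i\vec{\gamma}_i=\vec{0}\), and the configuration is an equilibrium.
We saw in the proof of theorem \ref{zero} that generic masses have no equilibrium. So \(\xi\ne 0\).\\

By proposition \ref{reduction}, it remains to exclude a solution of \((E_2)\) over \(K\) such that \(\ord r_{12}\ge 0\) and some \(r_{ij}\) has positive order.
We use the decomposition:
\[\sum_{i=1}^N m_iz_iw_i=m_2z_{21}w_2+m_2z_1w_{21}+\sum_{i=3}^N m_iz_iw_i\cdot\]
We have \(\ord\tau<0\), and only the first two terms can be twins. By proposition \ref{quadratic}, they are twins, and \(\ord z_{21}=\ord z_1\). Hence:
\[\ord\tau=\ord(z_1w_{21})=\ord(z_{21}w_{21})=2\ord r_{12}\ge 0,\]
which is impossible. QED\\

We have not treated the other hyperplanes defined by the vanishing of a partial sum of the masses.
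Nor do our theorems apply to the masses \(x_1\), \(-x_1\), ..., \(x_l\), \(-x_l\) with \(l\ge 2\), which form a subspace of codimension \(l\).
For these masses, two bodies other than \(1\) and \(2\) have the same valuation, and the proof of proposition \ref{forest} fails.
The non-collinear case with \(l=2\) is solved in [2].

\section*{References.}

[1] A. Albouy, V. Kaloshin,
Finiteness of central configurations of five bodies in the plane.
Ann. of Math. 176, no 1, pp. 535-588 (2012).\\

[2] M. Celli,
The central configurations of four masses \(x\), \(-x\), \(y\), \(-y\).
arXiv:math/0609578 (2006).\\

[3] Z. Chen, Z. Tong,
Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem.
arXiv:2610.16107 (2026).\\

[4] A. J. Engler, A. Prestel,
Valued fields. Springer (2005).\\

[5] W. Fulton,
Intersection theory, second edition, sections 8.4 and 12.3. Springer (1998).\\

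[6] M. Hampton, R. Moeckel,
Finiteness of relative equilibria of the four-body problem.
Invent. Math. 163, no 2, pp. 289-312 (2006).\\

[7] A. N. Jensen, A. Leykin,
Smale's 6th problem for generic masses.
arXiv:2301.02305 (2023).\\

[8] K. Liu, Y. Liu,
Finiteness of planar central configurations of five bodies with positive masses.
arXiv:2610.28168 (2026).\\

[9] K. Liu, Y. Liu,
Generic finiteness of planar central configurations in the Newtonian \(N\)-body problem.
arXiv:2612.21783 (2026).\\

[10] G. Roberts,
A continuum of relative equilibria in the five-body problem.
Phys. D 127, no 3-4, pp. 141-145 (1999).\\

[11] S. Smale,
Mathematical problems for the next century.
Math. Intelligencer 20, no 2, pp. 7-15 (1998).\\

[12] T. S. Tomar,
Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean.
arXiv:2610.13100 (2026).\\

[13] T. S. Tomar,
Finiteness of central configurations of six bodies in the plane for all positive masses.
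arXiv:2612.44272.\\

[14] X. Yu, S. Zhu,
On the finiteness of four-body central configurations.
arXiv:2103.08906 (2021).

\end{document}
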